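\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\av}{av}

\title{Sharp Conditions for Bernstein--von Mises Theorems\\ under Data-driven Posterior Tempering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ray, Avella Medina and Rush proved a Bernstein--von Mises theorem, with convergence of moments, for a power posterior whose data-driven power is asymptotically equivalent to a deterministic sequence $1/n\ll\alpha_n\ll1$. We show that Bayesian cross-validation violates this requirement, and we remove it. The Gaussian approximation holds for all powers $\alpha\gg1/n$ at once, under a tail condition and a local condition that we prove to be necessary. We then determine how much tempering Le Cam's classical hypotheses allow. The theorem holds for all deterministic powers $1/n\ll\alpha_n\le1$ if and only if the Kullback--Leibler divergence has, in measure, its usual quadratic expansion. This is not enough for data-driven powers. For those, we find exactly which moment conditions on the log-likelihood ratio suffice: $x\log^{1+\epsilon}x$ does and $x\log x$ does not. Finally, we give the leading bias of the posterior mean uniformly in the power, also for nondifferentiable likelihoods.
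\end{abstract}

\section{Introduction}\label{sec:intro}

The power posterior, or $\alpha$-posterior, results from Bayes' formula when the likelihood is raised to a power $\alpha>0$. It is used as a safeguard against misspecification \cite{GvO,MD}. For fixed $\alpha$ it satisfies a Bernstein--von Mises (BvM) theorem with the usual variance divided by $\alpha$ \cite{AMRV}, and its moments converge as well \cite{RAR23}.

Applications select the power from the same data that enter the likelihood, and the selected value $\hat\alpha_n$ may vanish or diverge. Ray, Avella Medina and Rush \cite{RAR} gave guarantees for this situation. Their main theorem \cite[Theorem 1]{RAR} is a BvM theorem with moments, under the hypothesis that
\begin{equation}\label{eq:ratio}
\hat\alpha_n/\alpha_n\to1\ \text{ in probability, for a deterministic sequence } 1/n\ll\alpha_n\ll1 .
\end{equation}
Their bound on the posterior mean \cite[Theorem 2]{RAR} uses the same hypothesis. Under \eqref{eq:ratio} the power is deterministic to first order. One would like to assume only that $n\hat\alpha_n\to\infty$, and to ask no more of the model than the untempered theorem does. We show that the first wish can be granted, and we identify what must be added to the second.

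Our contributions are the following.
\begin{enumerate}[(a)]
\item We prove the BvM theorem with moments uniformly over $\alpha\gg1/n$, and hence for every $\hat\alpha_n$ with $n\hat\alpha_n\to\infty$ (Theorem \ref{thm:main}). In twice differentiable models no upper bound on $\hat\alpha_n$ is needed. Our local assumption is necessary for the conclusion. The condition $n\hat\alpha_n\to\infty$ is also necessary, for all proper priors outside one explicit family (Proposition \ref{prop:necessity}).

\item We treat i.i.d.\ models under Le Cam's hypotheses, namely differentiability in quadratic mean and existence of tests (Theorem \ref{thm:lecam}). These alone do not give a BvM theorem when $\alpha_n\to0$. We find a necessary and sufficient condition for deterministic powers, and a sharp integral test for data-driven powers. The two answers differ: the theorem can hold along every deterministic sequence and fail for a data-driven one.

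\item We expand the posterior density and mean one order further, uniformly in $\alpha$ (Theorem \ref{thm:mean}). When an explicit bias vector is nonzero, the posterior mean is equivalent to the maximum likelihood estimator (MLE) exactly when $\sqrt n\hat\alpha_n\to\infty$ (Corollary \ref{cor:mean}). Nondifferentiable and misspecified likelihoods are covered.

\item We derive the limit law of the power selected by Bayesian cross-validation in the regression example of \cite{RAR}, where an explanation of its mixture form was asked for (Proposition \ref{prop:bcv}). This power does not satisfy \eqref{eq:ratio}.
\end{enumerate}

\subsection{Related work}

The closest work is \cite{RAR}, and Section \ref{sec:disc1} compares the two papers in detail. L'Huillier, Travis, Castillo and Ray \cite{LTCR} proved semiparametric BvM theorems for deterministic $\alpha_n\le1$ with $n\alpha_n\to\infty$. A data-dependent temperature converging to a positive constant is treated in \cite{FAM}. Oliveira et al.\ \cite{Oli} obtain a BvM theorem that is uniform in the discounting factor of a power prior. There the current data keep full weight, so the posterior scale is always $n^{-1/2}$. Contraction rates with varying learning rates appear in \cite{SM,Mil}. For fixed powers, see \cite[Chapter 10]{vdV} and \cite{KvdV,Miller,Bru}.

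For smooth likelihoods, uniformity in $\alpha$ comes from applying Laplace's method to each sample separately, in the spirit of the finite-sample bounds in \cite{KGB,Kat}. The main work here concerns likelihoods without smoothness, and the converse statements. The correction term in Theorem \ref{thm:mean} is the classical one of Johnson \cite{Joh} and Lindley \cite{Lin}; see \cite{DPS,Kat} for modern treatments. Jun, Pinkse and Wan \cite{JPW} study tempered posterior means and their bias in cube-root problems. Selection of $\alpha=\infty$ with positive probability was reported in \cite{MFFK,RAR}, and the analogous fact for train-test splitting in ridge regression is analyzed in \cite{SS}.

\subsection{Statistical model and $\alpha$-posteriors}\label{sec:model}

The data $X^n$ are modeled by densities $f_n(\cdot|\theta)$, $\theta\in\Theta\subset\R^p$, which need not include the true one. The log-likelihood $\ell_n(\theta)=\log f_n(X^n|\theta)\in[-\infty,\infty)$ is jointly measurable, and the pseudo-true parameter $\theta^*$ is interior to $\Theta$. The prior density $\pi$ may be improper. Outside $\Theta$ we set $\ell_n=-\infty$ and $\pi=0$. The $\alpha$-posterior is
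\[
\pi_{n,\alpha}(\theta|X^n)\propto e^{\alpha\ell_n(\theta)}\pi(\theta).
\]

We fix a largest power $\bar\alpha\in(0,\infty]$ and write
\[
t=n\alpha,\qquad T_n=n\bar\alpha,\qquad \sigma_n=T_n^{-1/2}.
\]
Thus $t$ is the effective sample size, and $\sigma_n$ is the finest posterior scale, equal to zero if $\bar\alpha=\infty$. A \emph{rule} is any sequence of random variables $\hat\alpha_n\in(0,\bar\alpha]$.

The likelihood is measured from a random center $\hat\theta$ and a finite random height $\hat\ell$, and compared with the quadratic form of a positive definite matrix $V$. Put
\[
W_n(u)=\frac{\hat\ell-\ell_n(\hat\theta+u)}{n},\qquad Q(u)=\tfrac12u^\top Vu,\qquad \Lambda_n(v)=\ell_n(\theta^*+v)-\ell_n(\theta^*).
\]
In smooth models, $\hat\theta$ is the MLE and $\hat\ell=\ell_n(\hat\theta)$.

For i.i.d.\ data with law $P$, empirical measure $\Pn$ and model densities $f(\cdot|\theta)$, let
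\[
m_v=\log\frac{f(\cdot|\theta^*+v)}{f(\cdot|\theta^*)},\qquad K(v)=-Pm_v .
\]
Without smoothness an MLE need not exist. Given a score function $s$, we then take
\begin{equation}\label{eq:center}
\hat\theta=\theta^*+d_n,\qquad d_n=V^{-1}\Pn s,\qquad \hat\ell=\ell_n(\theta^*)+nQ(d_n).
\end{equation}
This choice is used only with $\bar\alpha<\infty$. In the conclusions, $\hat\theta$ may then be replaced by any estimator within $o_P(n^{-1/2})$ of it.

\subsection{Notation and general definitions}

Let $B(\rho)$ be the open Euclidean ball of radius $\rho$ about $0$, and let $\av_\rho$ denote the Lebesgue average over it. Put $w_k(h)=(1+\|h\|)^k$ for a fixed $k\ge0$. Let $p_{n,t}$ be the $\alpha$-posterior density of $h=\sqrt t(\theta-\hat\theta)$, and let $\varphi$ be the $\mathcal N(0,V^{-1})$ density. Our measure of error is
\[
D_{n,k}(\alpha)=\int w_k(h)\,|p_{n,t}(h)-\varphi(h)|\,dh,
\]
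set to $\infty$ if the posterior is undefined. It controls all moments up to order $k$. Also, $D_{n,0}(\alpha)$ is twice the total variation distance between $\pi_{n,\alpha}$ and $\mathcal N(\hat\theta,(n\alpha V)^{-1})$. At $\alpha=\infty$ we take both laws to be $\delta_{\hat\theta}$ and set $D_{n,k}=0$. Otherwise $t$ and $\rho$ range over finite positive values.

We measure a remainder $R$ at scale $\rho$ by
\[
\omega(R,\rho)=\av_\rho\min\{1,\rho^{-2}|R|\}.
\]
This is subadditive in $R$, and enlarging the ball gives
\begin{equation}\label{eq:doubling}
\omega(R(\cdot+d),\rho)\le M^{p+2}\,\omega(R,M\rho)\qquad\text{if }M\ge1\text{ and }\|d\|\le(M-1)\rho .
\end{equation}
Limits of random quantities are in probability, or outer probability, unless stated otherwise. The sequences $t_n$, $\delta_n$, $L_n$ are deterministic, and $C$ denotes a constant that may change from line to line.

\subsection{Organization}

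Section \ref{sec:example} analyzes Bayesian cross-validation. Section \ref{sec:results} states the main results, and Section \ref{sec:discussion} lists what remains open. All proofs are in the appendices.

\section{A motivating example for tuning $\alpha$}\label{sec:example}

Consider the regression experiment of \cite[Section 2]{RAR}. The data are i.i.d.\ pairs with $y_i=x_i^\top\beta^*+\epsilon_i$, where $x_i\sim\mathcal N(0,I_p)$ and $\epsilon_i\sim\mathcal N(0,\tau^2)$ are independent. The working model has noise variance one, and the prior is $\mathcal N(0,I_p)$. The well-specified and omitted-variable settings of \cite{RAR} correspond to $\tau^2=1$ and $\tau^2=2$. Bayesian cross-validation takes $\hat\alpha_n$ to maximize, over $[0,\infty]$, the leave-one-out score
\[
\sum_{i=1}^n\log\int f(y_i|x_i,\beta)\,\pi_{n,\alpha}(d\beta|X_{-i},Y_{-i}).
\]
Let $\hat\beta^{\mathrm B}$ be the mean of the resulting posterior.

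\begin{Proposition}\label{prop:bcv}
If $\tau^2>1$, then $n\hat\alpha_n=O_P(1)$. If $\tau^2=1$, then $\Pr(\hat\alpha_n=\infty)\to1/2$ and
\[
\Big(\frac1{\sqrt n\hat\alpha_n},\ \sqrt n(\hat\beta^{\mathrm B}-\beta^*)\Big)\overset{d}{\to}\big(\kappa Z^+,\ G-\kappa Z^+\beta^*\big),
\qquad \kappa=\frac{\sqrt{2p(p+2)}}{p(p+2)+2\|\beta^*\|^2},
\]
where $Z\sim\mathcal N(0,1)$ and $G\sim\mathcal N(0,I_p)$ are independent and $Z^+=\max\{Z,0\}$.
\end{Proposition}

The proof is in Appendix \ref{app:bcv}. In the well-specified case the finite values of $\hat\alpha_n$ have order $n^{-1/2}$; the exponent fitted to the simulations in \cite{RAR} was $-0.63$. The factor in front of $n^{-1/2}$ stays random, so \eqref{eq:ratio} fails even on the event $\hat\alpha_n<\infty$. Moreover, the posterior mean has a biased, non-Gaussian limit when $\beta^*\ne0$. The results below apply to this rule directly.

\section{Asymptotic results for the $\hat\alpha_n$-posterior}\label{sec:results}

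\subsection{A uniform BvM theorem with moments}

\subsubsection{Main result}

We use the following assumptions. They allow dependent data and misspecification.
\begin{itemize}
\item[\textbf{(B0)}] $\hat\theta\to\theta^*$.
\item[\textbf{(B1)}] The prior density is continuous and positive at $\theta^*$.
\item[\textbf{(B2)}] For every $\delta_n\to0$, we have $\sup_{\sigma_n\le\rho\le\delta_n}\omega(W_n-Q,\rho)\to0$.
\item[\textbf{(B3)}] There are $c,\delta,t_0>0$ such that $\pi$ is bounded on $\theta^*+B(2\delta)$ and the following hold.
\begin{enumerate}[(i)]
\item If $\bar\alpha=\infty$, then $W_n(u)\ge c\|u\|^2$ on $B(\delta)$ with probability tending to one. If $\bar\alpha<\infty$, then $F_n(u)=\exp\{T_n(c\|u\|^2-W_n(u))\}$ satisfies, for every $L_n\to\infty$,
\[
T_n^{p/2}\int_{B(\delta)}F_n\one\{F_n>L_n\}\,du\to0 .
\]
\item $\displaystyle\sup_{t_0\le t\le T_n}t^{(p+k)/2+1}\int_{\|u\|\ge\delta}w_k(u)e^{-tW_n(u)}\pi(\hat\theta+u)\,du=O_P(1)$.
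\end{enumerate}
\end{itemize}
Assumption \textbf{(B2)} asks for local asymptotic normality at all relevant scales together, but only in Lebesgue measure. Assumption \textbf{(B3)} controls the tails. For finite $\bar\alpha$ it permits an unbounded likelihood, provided the spikes carry little mass.

\begin{Theorem}\label{thm:main}
Assume \textbf{(B0)} and \textbf{(B1)}.
\begin{enumerate}[(a)]
\item If \textbf{(B2)} and \textbf{(B3)} hold, then for every $t_n\to\infty$,
\begin{equation}\label{eq:uniform}
\sup_{t_n/n\le\alpha\le\bar\alpha}D_{n,k}(\alpha)\to0 .
\end{equation}
In particular, $D_{n,k}(\hat\alpha_n)\to0$ for every rule with $n\hat\alpha_n\to\infty$.
\item If \textbf{(B3)} holds, then $D_{n,k}(\hat\alpha_n)\to0$ for any finite rule such that $n\hat\alpha_n\to\infty$ and $\omega(W_n-Q,r/\sqrt{n\hat\alpha_n})\to0$ for each $r\ge1$.
\item Conversely, if $D_{n,0}(\hat\alpha_n)\to0$ for every rule with $n\hat\alpha_n\to\infty$, then \textbf{(B2)} holds for some choice of $\hat\ell$.
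\end{enumerate}
\end{Theorem}

The proof is in Appendix \ref{app:main}. The next result, proved in Appendix \ref{app:suff}, checks the assumptions in standard settings. Call the likelihood \emph{separated} if for each $\delta>0$ there is $c_\delta>0$ such that $\sup_{\|v\|\ge\delta}\Lambda_n(v)\le-c_\delta n$ with probability tending to one. Convergence \emph{on shrinking balls} means uniform convergence on $\theta^*+B(\delta_n)$ for every $\delta_n\to0$.

\begin{Proposition}\label{prop:suff}
Assume \textbf{(B1)}. In (a) and (b), let $\hat\theta$ be a consistent MLE, $\hat\ell=\ell_n(\hat\theta)$ and $\bar\alpha=\infty$.
\begin{enumerate}[(a)]
\item If $\ell_n$ is twice continuously differentiable near $\theta^*$ and $-\nabla^2\ell_n/n\to V$ on shrinking balls, then \textbf{(B2)} holds.
\item Suppose that, for some $c,r>0$, $W_n(u)\ge c\|u\|^2$ on $B(2r)$ with probability tending to one. Then \textbf{(B3)} holds if the likelihood is separated and $\int w_k\pi<\infty$. It holds for all $k$ if instead $\pi$ is bounded and, with probability tending to one, $\Lambda_n(v)\le-n\gamma(\|v\|)$ for $\|v\|\ge r$. Here $\gamma(x)=c_0\log(1+c_1x)-c_2$, with $c_0,c_1>0$ and $\gamma(r)>0$.
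\item Let the data be i.i.d., the likelihood separated, and $\int w_k\pi<\infty$. Suppose that $|m_v-m_{v'}|\le\dot m\|v-v'\|$ near $0$ with $P\dot m^2<\infty$, that $r_v:=m_v-v^\top s=o(\|v\|)$ in $P$-probability, and that $K(v)=Q(v)+o(\|v\|^2)$. Then \textbf{(B0)}, \textbf{(B2)} and \textbf{(B3)} hold with \eqref{eq:center}, for every finite $\bar\alpha$.
\end{enumerate}
\end{Proposition}

The local conditions in (c) are the usual ones for misspecified models \cite[Lemma 2.1]{KvdV}.

\subsubsection{Discussion}\label{sec:disc1}

Theorem \ref{thm:main} contains the data-driven statement of \cite[Theorem 1]{RAR}. Conditions 1 and 2 of that paper, with its bounded prior, give \textbf{(B3)} for all $k$ by Proposition \ref{prop:suff}(b). Its assumptions (A0) and (A2) give $n\alpha_nW_n(h/\sqrt{n\alpha_n})\to Q(h)$ locally uniformly. By \eqref{eq:doubling}, part (b) then applies whenever $\log(\hat\alpha_n/\alpha_n)=O_P(1)$, which is weaker than \eqref{eq:ratio}. Under \eqref{eq:ratio} one may also scale by $\alpha_n$ and center the weight at $\theta^*$, as is done there.

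In the smooth models of Proposition \ref{prop:suff}(a) and (b), part (a) needs no reference sequence at all. It covers vanishing, bounded, diverging and mixed powers in one statement. For diverging powers it gives the shape of the posterior at its own scale, where \cite{RAR} shows collapse to a point mass.

The passage to arbitrary rules cannot be made under the hypotheses of \cite{RAR} alone.

\begin{Proposition}\label{prop:counter}
There is a well-specified model with a Gaussian prior that satisfies (A0)--(A3) of \cite{RAR} for every deterministic $1/n\ll\alpha_n\ll1$, as well as Conditions 1 and 2 there, and a rule $\hat\alpha_n\in[n^{-3/4},n^{-1/2}]$ whose rescaled posterior has a non-Gaussian limit.
\end{Proposition}

Failure of the BvM theorem at $\alpha_n\asymp1/n$ was shown in \cite[Proposition 1]{RAR} for conjugate exponential families. It is a general fact.

\begin{Proposition}\label{prop:necessity}
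Assume \textbf{(B0)}, \textbf{(B1)} and \textbf{(B3)}, with a proper prior. Suppose that, for almost every $v$, $\{\hat\ell-\ell_n(\theta^*+v)\}/n$ converges to a deterministic $K(v)\in(-\infty,\infty]$, which is finite on a set of positive prior mass. Suppose also that there is no $t>0$ with
\begin{equation}\label{eq:exceptional}
\pi(\theta^*+v)e^{-tK(v)}\propto e^{-tQ(v)}\quad\text{for almost every }v\in\R^p .
\end{equation}
Then every rule with $D_{n,0}(\hat\alpha_n)\to0$ satisfies $n\hat\alpha_n\to\infty$.
\end{Proposition}

The excluded priors are those that exactly cancel the nonquadratic part of the unknown $K$. Both propositions are proved in Appendix \ref{app:examples}.

\subsection{BvM under Le Cam's conditions}

\subsubsection{Main result}

Le Cam's theorem \cite[Theorem 10.1]{vdV} states that $D_{n,0}(1)\to0$, with the centering \eqref{eq:center}, under the following assumption.
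\begin{itemize}
\item[\textbf{(LC)}] The data are i.i.d.\ from $P=P_{\theta^*}$. The model is differentiable in quadratic mean at $\theta^*$, with score $s$ and nonsingular information $V=Pss^\top$. For every $\epsilon>0$ there are uniformly consistent tests of $\theta^*$ against $\|\theta-\theta^*\|\ge\epsilon$. The prior is proper and satisfies \textbf{(B1)}.
\end{itemize}
Under tempering, one more feature of the model matters. It is the lower tail of the log-likelihood ratio,
\[
N_v=-m_v\one\{m_v<-1\}\in[0,\infty].
\]
Let $\psi$ be a function such that $\psi(x)/x$ is positive and nondecreasing on $[1,\infty)$, with $\psi(0)=0$ and $\psi(\infty)=\infty$. Consider two conditions.
\begin{itemize}
\item[\textbf{(K)}] As $\rho\to0$, $\rho^{-2}K(\rho h)\to Q(h)$ in Lebesgue measure on $B(1)$.
\item[\textbf{(M$_\psi$)}] As $v\to0$, $P\psi(N_v)=O(\|v\|^2)$.
\end{itemize}

\begin{Theorem}\label{thm:lecam}
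Let $\bar\alpha=1$. In (a) and (b), assume \textbf{(LC)} and $\int w_k\pi<\infty$.
\begin{enumerate}[(a)]
\item We have $D_{n,k}(\alpha_n)\to0$ for every deterministic $1/n\ll\alpha_n\le1$ if and only if \textbf{(K)} holds.
\item If \textbf{(M$_\psi$)} holds and $\int_1^\infty dx/\psi(x)<\infty$, then \textbf{(B0)}--\textbf{(B3)} hold, and so does \eqref{eq:uniform}.
\item If $\int_1^\infty dx/\psi(x)=\infty$, there are a model satisfying \textbf{(LC)}, \textbf{(K)} and \textbf{(M$_\psi$)}, and a rule with $1/n\ll\hat\alpha_n\ll1$, such that $D_{n,0}(\hat\alpha_n)\not\to0$.
\end{enumerate}
\end{Theorem}

The proof is in Appendix \ref{app:lecam}. Under the hypotheses of (b), that proof shows that $K$ is finite near $0$. Since $Pm_v^+\le1$, the law of large numbers supplies the convergence required in Proposition \ref{prop:necessity}. We obtain the following.

\begin{Corollary}
Assume the hypotheses of Theorem \ref{thm:lecam}(b), and that \eqref{eq:exceptional} holds for no $t>0$. For any rule with values in $(0,1]$,
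\[
D_{n,k}(\hat\alpha_n)\to0\quad\text{if and only if}\quad n\hat\alpha_n\to\infty .
\]
\end{Corollary}

\subsubsection{Discussion}

The choice $\psi(x)=x^2$ shows that the bound $Pm_v^2=O(\|v\|^2)$, familiar from posterior contraction theory, is enough for all data-driven powers. So is $\psi(x)=x\log^{1+\epsilon}(e+x)$ for $\epsilon>0$, but not for $\epsilon=0$. No continuity of the likelihood and no entropy bound is assumed.

Condition \textbf{(K)} does not follow from \textbf{(LC)}. The gamma location model $f(x|\theta)=\frac12(x-\theta)_+^2e^{-(x-\theta)}$ with a Gaussian prior satisfies \textbf{(LC)}: its root density is absolutely continuous with square-integrable derivative, and the sample mean provides tests. Every $\alpha$-posterior is supported on $\theta\le\min_iX_i=\theta^*+O_P(n^{-1/3})$. The BvM theorem therefore fails for every $\alpha_n=O(n^{-1/3})$.

The upper limit $\bar\alpha=1$ cannot be raised either. Let $\phi$ be the standard normal density and $g(y)\propto|y|^{-1}(\log|y|)^{-2}\one\{0<|y|<1/2\}$. Take $\theta^*=0$, the prior $\phi$, and $f(x|\theta)=\phi(x-\theta)$ for $|\theta|\le1$, with $f(x|\theta)=\frac12(\phi+g)(x-\theta)$ otherwise. Then \textbf{(LC)} holds, again with tests based on the sample mean, and $Pm_v^2=O(v^2)$. As soon as some $|X_i|>1$, the $\alpha$-posterior is improper for every $\alpha>1$.

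\subsection{Expansion of the $\hat\alpha_n$-posterior and its mean}

\subsubsection{Main result}

We strengthen two of the assumptions by one order.
\begin{itemize}
\item[\textbf{(B1')}] The prior density is positive and continuously differentiable near $\theta^*$.
\item[\textbf{(B2')}] There are symmetric random matrices $V_n\to V$ and symmetric third-order tensors $S_n=O_P(1)$ such that $\tilde W_n(u)=\frac12u^\top V_nu-\frac16\langle S_n,u^{\otimes3}\rangle$ satisfies, for every $\delta_n\to0$,
\[
\sup_{\sigma_n\le\rho\le\delta_n}\frac{\omega(W_n-\tilde W_n,\rho)}{\rho+\sigma_n/\rho}\to0 .
\]
\end{itemize}
Let $\varphi_n$ be the $\mathcal N(0,V_n^{-1})$ density and $\hat\theta^{\mathrm B}_\alpha$ the mean of $\pi_{n,\alpha}$. Define
\[
q_n(h)=h^\top\nabla\log\pi(\theta^*)+\tfrac16\langle S_n,h^{\otimes3}\rangle,\qquad
b_n=V_n^{-1}\big(\nabla\log\pi(\theta^*)+\tfrac12\xi_n\big),
\]
where $[\xi_n]_i=\sum_{j,l}[S_n]_{ijl}[V_n^{-1}]_{jl}$.

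\begin{Theorem}\label{thm:mean}
Assume \textbf{(B0)}, \textbf{(B1')}, \textbf{(B2')} and \textbf{(B3)}, and let $t_n\to\infty$. Uniformly over $t_n\le t=n\alpha\le T_n$,
\begin{equation}\label{eq:density}
\int w_k\,\big|p_{n,t}-\varphi_n\cdot(1+t^{-1/2}q_n)\big|=o_P\big(t^{-1/2}+\sigma_n\sqrt t\big).
\end{equation}
If $k\ge1$, then uniformly over the same range,
\begin{equation}\label{eq:mean}
\hat\theta^{\mathrm B}_\alpha-\hat\theta=\frac{b_n}{n\alpha}+o_P\Big(\frac1{n\alpha}+\sigma_n\Big).
\end{equation}
\end{Theorem}

Here uniformity means that the supremum of the error divided by the stated rate tends to zero. The proof is in Appendix \ref{app:mean}. Since $\sqrt n\sigma_n$ is bounded, \eqref{eq:mean} gives the next result.

\begin{Corollary}\label{cor:mean}
Assume the conditions of Theorem \ref{thm:mean} with $k\ge1$ and $b_n\to b$. Every rule with $n\hat\alpha_n\to\infty$ satisfies
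\[
\sqrt n\big(\hat\theta^{\mathrm B}_{\hat\alpha_n}-\hat\theta\big)=\frac{b+o_P(1)}{\sqrt n\hat\alpha_n}+o_P(1).
\]
If $b\ne0$, the left side tends to zero if and only if $\sqrt n\hat\alpha_n\to\infty$. If $b=0$, it tends to zero whenever $1/(\sqrt n\hat\alpha_n)=O_P(1)$.
\end{Corollary}

\subsubsection{Discussion}

The following sufficient conditions are verified in Appendix \ref{app:suff2}.

\begin{Proposition}\label{prop:suff2}
Assumption \textbf{(B2')} holds with $S_n=S$ in each of the following cases.
\begin{enumerate}[(a)]
\item In the setting of Proposition \ref{prop:suff}(a), $\ell_n$ is three times continuously differentiable and $\nabla^3\ell_n/n\to S$ on shrinking balls. Here $V_n=-\nabla^2\ell_n(\hat\theta)/n$.
\item In the setting of Proposition \ref{prop:suff}(c), $K(v)=Q(v)-\frac16\langle S,v^{\otimes3}\rangle+o(\|v\|^3)$ and $Pr_v^2=O(\|v\|^{2+\nu})$ for some $\nu>0$. Here $V_n=V$.
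\end{enumerate}
\end{Proposition}

In \cite[Theorem 2]{RAR}, the difference in \eqref{eq:mean} is bounded by $O_P(1/(n\alpha_n))$ under \eqref{eq:ratio}, a fourth-order bound on the log-likelihood remainder, and two derivatives of the prior. Case (a) identifies the leading term for arbitrary rules, with one derivative fewer on each. In this case $\sigma_n=0$, so \eqref{eq:density} also gives the exact BvM rate: the total variation distance to $\mathcal N(\hat\theta,(tV_n)^{-1})$ is $t^{-1/2}\{\frac12\int|q_n|\varphi_n+o_P(1)\}$. The equation $b=0$ is the one that defines moment matching priors \cite{GL}.

Case (b) puts the smoothness on the population criterion only. As an example, take the working model $f(x|\theta)=\frac12e^{-|x-\theta|}$. Let the true density $f_0$ be positive and continuously differentiable near its median $\theta^*$. Then $K''(v)=2f_0(\theta^*+v)$ and $Pr_v^2=O(|v|^3)$, and separation follows from concavity. For a prior with finite mean that satisfies \textbf{(B1')}, Corollary \ref{cor:mean} applies to all bounded rules with
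\[
b=\frac1{2f_0(\theta^*)}\Big(\frac{\pi'(\theta^*)}{\pi(\theta^*)}-\frac{f_0'(\theta^*)}{2f_0(\theta^*)}\Big).
\]

\section{Discussion}\label{sec:discussion}

In regular parametric models the method used to select the power has no bearing on the validity of the Gaussian approximation. What matters is the size of $n\hat\alpha_n$ for the posterior, and the size of $\sqrt n\hat\alpha_n$ for its mean. Under minimal regularity there is a real gap between deterministic and data-driven powers, because a rule can search through an unbounded number of scales for one at which the likelihood misbehaves.

Some questions remain. We do not claim that the tail assumption \textbf{(B3)} is necessary. The integral test in Theorem \ref{thm:lecam} is sharp over the class of models satisfying \textbf{(M$_\psi$)}; for an individual model, the necessary condition we prove is \textbf{(B2)}. We have not treated diverging powers in nonsmooth models, growing dimension, or the limit law of cross-validation beyond linear regression.

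\appendix

\section{Proofs of main results}

The proofs rely on the lemmas of Appendix \ref{app:lemmas}. Throughout, let
\[
g_t(h)=e^{-tW_n(h/\sqrt t)}\,\frac{\pi(\hat\theta+h/\sqrt t)}{\pi(\hat\theta)},
\qquad\text{so that}\qquad p_{n,t}=g_t\Big/\!\int g_t .
\]
Given a comparison function $\tilde W_n$, define $\tilde g_t$ by the same formula with $\tilde W_n$ in place of $W_n$ for $\|h\|<t^{1/8}$, and as zero elsewhere. Decreasing $c$ preserves \textbf{(B3)}, so we assume $Q(u)\ge2c\|u\|^2$. We use two elementary facts. If $Y_n=o_P(1)$, then $L_nY_n=o_P(1)$ for some $L_n\to\infty$. If $\hat t\to\infty$ in probability, then $\Pr(\hat t\ge t_n)\to1$ for some $t_n\to\infty$.

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\textbf{Parts (a) and (b).} Apply Lemma \ref{lem:laplace} with $\tilde W_n=Q$. Under \textbf{(B2)}, the sum in \eqref{eq:laplace} tends to zero uniformly in $t\in[t_n,T_n]$. In case (b) it tends to zero at $t=n\hat\alpha_n$, because each term does and $\omega\le1$. Letting $L_n\to\infty$ slowly gives $\int w_k|g_t-\tilde g_t|\to0$, uniformly in (a) and at $t=n\hat\alpha_n$ in (b).

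By \textbf{(B0)} and \textbf{(B1)}, the prior ratio in $\tilde g_t$ tends to one uniformly over $\|h\|<t^{1/8}$ and $t\ge t_n$. Hence $\int w_k|\tilde g_t-e^{-Q}|\to0$ uniformly. In particular $\int g_t\to\int e^{-Q}$, and normalizing proves both claims.

\medskip\noindent\textbf{Part (c).} Fix $\delta_n\to0$, where we may assume $\delta_n\ge\sigma_n$. Let $\mathcal G=\{4^{-j}T_n:j\ge0\}$ if $\bar\alpha<\infty$, and $\mathcal G=\{4^j:j\ge0\}$ otherwise. With $a_n(t)$ as in Lemma \ref{lem:converse}, put
\[
\eta_n=\sup\big\{\omega\big(W_n-Q-a_n(t),t^{-1/2}\big):\ t\in\mathcal G,\ t\ge\delta_n^{-2}/4\big\}.
\]
Consider the rule that selects the first of these grid points with value at least $\eta_n/2$. Lemma \ref{lem:converse} applied to this rule gives $\eta_n\to0$.

If $t$ and $4t$ are both such grid points, subadditivity and \eqref{eq:doubling} give
\[
\min\{1,4t|a_n(t)-a_n(4t)|\}=\omega\big(a_n(t)-a_n(4t),(4t)^{-1/2}\big)\le(1+2^{p+2})\eta_n .
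\]
When the right side is less than one, we can sum a geometric series to get $t|a_n(t)-a_n^*|\le C\eta_n$. Here $a_n^*=a_n(T_n)$ if $\bar\alpha<\infty$. Otherwise $a_n^*=\lim_ja_n(4^j)$, which exists on this event and is set to zero where it does not exist. Note that $a_n^*$ does not depend on $\delta_n$.

Replacing $\hat\ell$ by $\hat\ell-na_n^*$ replaces $W_n$ by $W_n-a_n^*$. This gives \textbf{(B2)} at the radii $t^{-1/2}$, and \eqref{eq:doubling} extends it to all $\rho\in[\sigma_n,\delta_n]$. \qed

\subsection{Proof of Theorem \ref{thm:lecam}}\label{app:lecam}

Under \textbf{(LC)} we have $d_n=O_P(n^{-1/2})$, so \textbf{(B0)} holds. Lemma \ref{lem:tails} gives \textbf{(B3)}. Let $R_n$, $\rho_j$ and $J_n$ be as in Lemma \ref{lem:iid}. By Lemma \ref{lem:dqm},
\[
R_n(v)=\Pn N_v-(\Pn-P)(A_v-v^\top s)+o(\|v\|^2),
\]
where the last term is deterministic. By \eqref{eq:variance}, the expected value of $\omega(\cdot,\rho_j)$ for the middle term is $o(1)2^{-j}$, uniformly in $j\in J_n$. Summing over $j$ and using \eqref{eq:doubling}, we get for every $\delta_n\to0$
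\begin{equation}\label{eq:onlyN}
\sup_{n^{-1/2}\le\rho\le\delta_n}\omega(R_n-\Pn N,\rho)\to0 .
\end{equation}
Here $\Pn N$ is the function $v\mapsto\Pn N_v$, and $PN$ is defined likewise. Lemma \ref{lem:dqm} also gives $K(v)=Q(v)+PN_v+o(\|v\|^2)$. Thus \textbf{(K)} is equivalent to $\omega(PN,\rho)\to0$ as $\rho\to0$.

\medskip\noindent\textbf{Part (a), sufficiency.} Jensen's inequality gives $\E\,\omega(\Pn N,\rho)\le\omega(PN,\rho)$. So \textbf{(K)} and \eqref{eq:onlyN} imply $\omega(R_n,r/\sqrt{n\alpha_n})\to0$ for every $r\ge1$. As $\sqrt{n\alpha_n}\,d_n=O_P(1)$, \eqref{eq:shift} and \eqref{eq:doubling} give the same for $W_n-Q$. Theorem \ref{thm:main}(b) applies.

\medskip\noindent\textbf{Part (a), necessity.} We use Laplace transforms, since $N_v$ is not known to be integrable. Define
\[
\lambda_\alpha(v)=-\alpha^{-1}\log Pe^{-\alpha N_v}\ge0,
\qquad\text{so that}\qquad \E\, e^{-t\Pn N_v}=e^{-t\lambda_\alpha(v)}\ \text{ for }t=n\alpha .
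\]

\emph{Step 1: $e^{-t\lambda_\alpha}$ is nearly constant at scale $t^{-1/2}$.} Let $t=n\alpha_n\to\infty$ with $\alpha_n\le1$ deterministic. Lemma \ref{lem:converse}, \eqref{eq:shift}, \eqref{eq:doubling} and \eqref{eq:onlyN} give random constants $a_n$ with $\omega(\Pn N-a_n,t^{-1/2})\to0$. Since $N_v\ge0$, we may take $a_n\ge0$. Now use $|e^{-x}-e^{-y}|\le\min\{1,|x-y|\}$ for $x,y\ge0$, and take expectations. This yields
\begin{equation}\label{eq:flat}
\av_{t^{-1/2}}\big|e^{-t\lambda_{\alpha_n}}-\E e^{-ta_n}\big|\to0 .
\end{equation}
It follows that
\[
\varepsilon_j:=\sup_{m\in\mathbb N}\ \min_{\beta\in[0,1]}\ \av_{2^{-j}}\big|e^{-4^j\lambda_{1/m}}-\beta\big|\to0\qquad(j\to\infty).
\]
Otherwise there would be pairs $(j_i,m_i)$, with $j_i\to\infty$ and $n_i=m_i4^{j_i}$ increasing, along which the minimum stays away from zero. The sequence with $\alpha_{n_i}=1/m_i$, and $\alpha_n=1$ for other $n$, would then violate \eqref{eq:flat}.

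\emph{Step 2: the constant is close to one.} Fix $m$ and let $\beta_j$ attain the minimum. The map $x\mapsto x^4$ is $4$-Lipschitz on $[0,1]$. Averaging over $B(2^{-j-1})$ therefore gives
\begin{equation}\label{eq:recursion}
|\beta_{j+1}-\beta_j^4|\le2^{p+2}\varepsilon_j+\varepsilon_{j+1}.
\end{equation}
By Lemma \ref{lem:dqm}, $\lambda_{1/m}(v)\le-m\log P(N_v=0)=o(\|v\|^2)$. Hence $\beta_j\to1$.

Given $\eta\in(0,1)$, choose $j_0$ so that the right side of \eqref{eq:recursion} is at most $(1-\eta)-(1-\eta)^4$ for $j\ge j_0$. This choice does not depend on $m$. If $\beta_j\le1-\eta$ for some $j\ge j_0$, then \eqref{eq:recursion} gives the same bound for all later indices, contradicting $\beta_j\to1$. Therefore
\[
\av_{2^{-j}}\big(1-e^{-4^j\lambda_{1/m}}\big)\le\eta+\varepsilon_j\qquad\text{for all }j\ge j_0\text{ and all }m .
\]

\emph{Step 3: let $m\to\infty$.} We have $\lambda_{1/m}(v)\ge mP(1-e^{-N_v/m})$, and the right side increases to $PN_v$. Fatou's lemma and $\min\{1,x\}\le2(1-e^{-x})$ give $\omega(PN,2^{-j})\le2(\eta+\varepsilon_j)$ for $j\ge j_0$. Since $\eta$ is arbitrary, \eqref{eq:doubling} yields \textbf{(K)}.

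\medskip\noindent\textbf{Part (b).} Put $\chi(x)=\psi(x)/x$. The integral condition is equivalent to $\sum_j1/\chi(2^j)<\infty$, so $\chi\to\infty$. By \textbf{(M$_\psi$)}, for small $v$ and all $x\ge1$,
\begin{equation}\label{eq:bigN}
P[N_v\one\{N_v>x\}]\le C\|v\|^2/\chi(x).
\end{equation}
Also $P[N_v\one\{N_v\le x\}]\le xP(N_v>0)=o(\|v\|^2)$ for fixed $x$. Together these give $PN_v=o(\|v\|^2)$.

Fix $\delta_n\to0$, and take $\eta_n\to0$ with $PN_v\le\eta_n\|v\|^2$ on $B(\delta_n)$. At scale $\rho_j$, split $N_v=N_v'+N_v''$, where $N_v'=N_v\one\{N_v\le2^j\}$. Then
\[
\omega(\Pn N,\rho_j)\le\eta_n+\omega((\Pn-P)N',\rho_j)+\omega(\Pn N'',\rho_j).
\]
Apply \eqref{eq:variance} to the second term, using $P(N_v')^2\le2^j\eta_n\rho_j^2$, and apply \eqref{eq:bigN} to the third. We obtain
\[
\E\max_{j\in J_n}\omega(\Pn N,\rho_j)\le\eta_n+\sum_{j\ge0}\Big(\eta_n^{1/2}2^{-j/2}+\min\Big\{\eta_n,\frac C{\chi(2^j)}\Big\}\Big),
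\]
which tends to zero by dominated convergence. By \eqref{eq:onlyN} and Lemma \ref{lem:iid}, \textbf{(B2)} holds. Theorem \ref{thm:main}(a) now gives \eqref{eq:uniform}.

\medskip\noindent\textbf{Part (c).} We build a model in which rare observations depress the likelihood, each on its own scale.

\emph{Step 1: the model.} Now $\sum_i1/\chi(4^i)=\infty$. For $l\ge1$, put $\epsilon_{l,i}=\min\{1/l,1/\chi(4^i)\}$ and choose $i_l$ with $\sum_{i=l}^{i_l}\epsilon_{l,i}\ge l$. Starting from $a_0=2$, choose integers $a_l>a_{l-1}+i_l$ so large that $n_l=4^{a_l}\ge2^{l+1}i_l$. Block $l$ consists of the indices $j=a_l-i$ with $l\le i\le i_l$. The blocks are disjoint. For such $j$ set
\[
q_j=\epsilon_{l,i}/n_l,\qquad x_j=4^i/2,\qquad I_j=(2^{-j},2^{1-j}].
\]
Let $q_j=0$ for all other $j\ge1$. Then $q_0:=1-\sum_{j\ge1}q_j\ge1/2$.

Take $\Theta=(-\frac12,\frac12)$, $\theta^*=0$ and the uniform prior. An observation is a pair $(Y,J)$ of independent variables, with $P_\theta(Y=\pm1)=(1\pm\theta)/2$. The variable $J$ has probabilities $(q_j)_{j\ge0}$, with one exception. If $\theta\in I_j$, the mass at $j$ is reduced to $q_je^{-x_j}$, and the difference is moved to $0$.

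\emph{Step 2: the assumptions.} Let $\theta\in I_j$, with $j$ in block $l$. The squared Hellinger distance between the laws of $J$ at $0$ and at $\theta$ is at most $2q_j\le q_jx_j$. The Kullback--Leibler divergence is also at most $q_jx_j$, and $q_jx_j=\epsilon_{l,i}4^{-j}/2\le\theta^2/l$. Thus both are $o(\theta^2)$. It follows that the model is differentiable in quadratic mean with score $Y$, and that $K(\theta)=\theta^2/2+o(\theta^2)$. The mean $\bar Y$ provides tests.

Since $\log(1+\theta Y)>-1$, the variable $N_\theta$ vanishes unless $J=j$, and then $N_\theta\le x_j+1\le4^i$. So $P\psi(N_\theta)\le q_j4^i\chi(4^i)\le4^{-j}\le\theta^2$. Outside the intervals $I_j$ we have $N_\theta=0$. Hence \textbf{(LC)}, \textbf{(K)} and \textbf{(M$_\psi$)} hold.

\emph{Step 3: the rule.} Let $n=n_l$. With probability at least $1-e^{-l}$, some observed value of $J$ lies in block $l$. Let $j=a_l-i$ be the smallest such value, and put $\hat\alpha_n=4^{-i}=4^j/n$. In all other cases put $\hat\alpha_n=n^{-1/2}$. Then $1/n\ll\hat\alpha_n\ll1$.

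On the event just described, write $\theta=2^{-j}h$. Since $2^j\bar Y\to0$, the $Y$'s contribute $-h^2/2+o_P(1)$ to $\hat\alpha_n\Lambda_n(\theta)$, uniformly for $|h|\le2$. The $J$'s contribute nothing for $h<0$. For $h\in(1,2]$ they contribute at most $\hat\alpha_n(-x_j+2nq_j)=-\frac12+o(1)$. The ratio of the posterior masses of $h\in(1,2]$ and $h\in[-2,-1)$ is thus at most $e^{-1/2}+o_P(1)$. Under $\mathcal N(\bar Y,4^{-j})$ the two masses have the same positive limit. Hence $D_{n,0}(\hat\alpha_n)\not\to0$. \qed

\subsection{Proof of Theorem \ref{thm:mean}}\label{app:mean}

Write $e_t=t^{-1/2}+\sigma_n\sqrt t$, which is at most $2$ for $1\le t\le T_n$. All bounds below are uniform in $t\in[t_n,T_n]$.

The function $\tilde W_n$ of \textbf{(B2')} meets the requirement of Lemma \ref{lem:laplace}, because $V_n\to V$ and $S_n=O_P(1)$. Let $\eta_n$ be the supremum in \textbf{(B2')} for $\delta_n=2t_n^{-3/8}$. At $\rho=2^j/\sqrt t$ we have $\rho+\sigma_n/\rho\le2^je_t$. So \eqref{eq:laplace}, with $L_n\to\infty$ slowly, gives
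\[
\int w_k|g_t-\tilde g_t|\le\big\{CL_n(\eta_n+t_n^{-1/2})+\zeta_n\big\}e_t=o_P(e_t).
\]

For $\|h\|<t^{1/8}$, the quantity $x=\langle S_n,h^{\otimes3}\rangle/(6\sqrt t)$ is uniformly $o_P(1)$. Hence $|e^x-1-x|\le x^2$ there with probability tending to one. On the same set, \textbf{(B0)} and \textbf{(B1')} show that the prior ratio equals $1+t^{-1/2}\{h^\top\nabla\log\pi(\theta^*)+o_P(1)\|h\|\}$. Multiply these two expansions, and note that Gaussian tails beyond $t^{1/8}$ contribute $O_P(1/t)$. We get
\[
\int w_k(h)\,\big|g_t(h)-e^{-h^\top V_nh/2}(1+t^{-1/2}q_n(h))\big|\,dh=o_P(e_t).
\]
As $q_n$ is odd, $\int g_t=\int e^{-h^\top V_nh/2}dh+o_P(e_t)$. Normalizing proves \eqref{eq:density}.

Finally, $\hat\theta^{\mathrm B}_\alpha-\hat\theta=t^{-1/2}\int h\,p_{n,t}$, and Gaussian integration by parts gives $\int hq_n\varphi_n=V_n^{-1}\int(\nabla q_n)\varphi_n=b_n$. This proves \eqref{eq:mean}. \qed

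\section{Technical lemmas}\label{app:lemmas}

\begin{Lemma}\label{lem:laplace}
Assume \textbf{(B0)}, \textbf{(B1)} and \textbf{(B3)}. Let $t_n,L_n\to\infty$ and $\delta_n=2t_n^{-3/8}$. Suppose that $\tilde W_n(u)\ge c\|u\|^2$ on $B(\delta_n)$ with probability tending to one. Then there is $\zeta_n=o_P(1)$ such that, with probability tending to one, for all $t\in[t_n,T_n]$,
\begin{equation}\label{eq:laplace}
\int w_k|g_t-\tilde g_t|\le CL_n\Big\{\sum_{j:\,1\le2^j\le2t^{1/8}}e^{-c4^j/8}\,\omega\Big(W_n-\tilde W_n,\frac{2^j}{\sqrt t}\Big)+\frac1t\Big\}+\zeta_n\sigma_n\sqrt t .
\end{equation}
All the radii in the sum lie in $[\sigma_n,\delta_n]$.
\end{Lemma}

\begin{proof}
Write $u=h/\sqrt t$. With probability tending to one, $\pi(\hat\theta)\ge\pi(\theta^*)/2$ and the prior ratio is at most $C$ for $u\in B(\delta)$. Let $\mathcal S=\{u\in B(\delta):F_n(u)>L_n\}$ if $\bar\alpha<\infty$, and $\mathcal S=\emptyset$ otherwise. We split the integral into three regions.

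\emph{The region $\|u\|\ge\delta$.} Here $\tilde g_t=0$ for large $n$. Since $w_k(h)\le t^{k/2}w_k(u)$, \textbf{(B3)}(ii) bounds the contribution by $O_P(1)/t$. This is at most $L_n/t$ with probability tending to one.

\emph{The region $u\in\mathcal S$.} The identity
\begin{equation}\label{eq:power}
e^{-tW_n(u)}=F_n(u)^{t/T_n}e^{-c\|h\|^2}
\end{equation}
shows that $\tilde g_t\le g_t\le CF_n(u)e^{-c\|h\|^2}$ there. The contribution is thus at most $Ct^{p/2}\int_{\mathcal S}F_n\,du=\zeta_n(t/T_n)^{p/2}$, with $\zeta_n=o_P(1)$ by \textbf{(B3)}(i). Finally, $(t/T_n)^{p/2}\le\sigma_n\sqrt t$.

\emph{The region $u\in B(\delta)\setminus\mathcal S$.} Here $e^{-tW_n(u)}\le L_ne^{-c\|h\|^2}$, by \eqref{eq:power} or, if $\bar\alpha=\infty$, directly by \textbf{(B3)}(i). The part with $\|h\|\ge t^{1/8}$ therefore contributes at most $CL_n/t$. On the rest, the inequality $|e^{-a}-e^{-b}|\le\max\{e^{-a},e^{-b}\}\min\{1,|a-b|\}$ gives
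\[
|g_t-\tilde g_t|\le CL_ne^{-c\|h\|^2}\min\{1,t|W_n-\tilde W_n|(u)\}.
\]
The integral of this minimum over $h\in B(2^j)$ is at most $C2^{j(p+2)}\omega(W_n-\tilde W_n,2^j/\sqrt t)$. On $B(2^j)\setminus B(2^{j-1})$ we have $w_k(h)e^{-c\|h\|^2}\le C2^{jk}e^{-c4^j/4}$. Summing over $B(1)$ and these shells gives \eqref{eq:laplace}.
\end{proof}

\begin{Lemma}\label{lem:converse}
Assume \textbf{(B0)} and \textbf{(B1)}. Let $a_n(t)=-t^{-1}\log\{\varphi(0)\int g_t\}$ when this is finite, and $a_n(t)=0$ otherwise. Let $\hat\alpha_n$ be a finite rule with $\hat t=n\hat\alpha_n\to\infty$ and $D_{n,0}(\hat\alpha_n)\to0$. Then $\omega(W_n-Q-a_n(\hat t),r/\sqrt{\hat t})\to0$ for every $r>0$.
\end{Lemma}

\begin{proof}
With $u=h/\sqrt t$,
\[
\frac{p_{n,t}(h)}{\varphi(h)}=\exp\big\{-t\,[W_n(u)-Q(u)-a_n(t)]\big\}\,\frac{\pi(\hat\theta+u)}{\pi(\hat\theta)} .
\]
At $t=\hat t$, the left side tends to one in $L^1(B(r))$, and the prior ratio tends to one uniformly on $B(r)$. So the exponent tends to zero in Lebesgue measure on $B(r)$, which is the claim.
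\end{proof}

\begin{Lemma}\label{lem:iid}
Let the data be i.i.d., with $Ps=0$, $P\|s\|^2<\infty$ and $\bar\alpha<\infty$, and use \eqref{eq:center}. Put $\rho_j=2^j/\sqrt n$ and $J_n=\{j\ge0:\rho_j\le\delta_n\}$. Then
\begin{equation}\label{eq:shift}
W_n(u)-Q(u)=R_n(u+d_n),\qquad\text{where }R_n(v)=-\Pn(m_v-v^\top s)-Q(v).
\end{equation}
If $\max_{j\in J_n}\omega(R_n,\rho_j)\to0$ for every $\delta_n\to0$, then \textbf{(B2)} holds. Moreover, for any jointly measurable family of square-integrable functions $H_v$,
\begin{equation}\label{eq:variance}
\E\,\omega((\Pn-P)H,\rho_j)\le2^{-j}\rho_j^{-1}\sup_{\|v\|<\rho_j}(PH_v^2)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
With $v=u+d_n$ we have $W_n(u)=Q(d_n)-\Pn m_v$ and $Q(u)=Q(v)-v^\top\Pn s+Q(d_n)$. This gives \eqref{eq:shift}.

On the event $\sqrt n\|d_n\|\le M$, put $M_1=1+(M+1)\sqrt{\bar\alpha}$. For any $\rho\ge\sigma_n$ there is $j\ge0$ with $M_1\rho\le\rho_j\le2M_1\rho$. By \eqref{eq:doubling}, $\omega(W_n-Q,\rho)\le(2M_1)^{p+2}\omega(R_n,\rho_j)$. The second claim follows because $\sqrt nd_n=O_P(1)$.

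Finally, \eqref{eq:variance} follows from Fubini's theorem and $\E|(\Pn-P)H_v|\le(PH_v^2/n)^{1/2}$.
\end{proof}

The next lemma is a truncated form of Le Cam's expansion; compare \cite[Theorem 7.2]{vdV}.

\begin{Lemma}\label{lem:dqm}
Assume \textbf{(LC)} and let $A_v=m_v\one\{m_v\ge-1\}$, so that $m_v=A_v-N_v$. As $v\to0$,
\[
PA_v=-Q(v)+o(\|v\|^2),\qquad P(A_v-v^\top s)^2=o(\|v\|^2),\qquad P(N_v>0)=o(\|v\|^2).
\]
\end{Lemma}

\begin{proof}
Let $Z_v=e^{m_v/2}-1$. Differentiability in quadratic mean gives $Ps=0$, as well as
\[
P(Z_v-\tfrac12v^\top s)^2=o(\|v\|^2)\qquad\text{and}\qquad P(1+Z_v)^2=1-o(\|v\|^2).
\]
Therefore $PZ_v^2=Q(v)/2+o(\|v\|^2)$ and $2PZ_v=-Q(v)/2+o(\|v\|^2)$.

Put $U_v=Z_v^2\min\{|Z_v|,1\}$. Along any sequence $v\to0$, the variables $Z_v^2/\|v\|^2$ are uniformly integrable and $Z_v\to0$ in probability. Hence $PU_v=o(\|v\|^2)$. Treating the cases $|Z_v|\le\frac13$, $Z_v>\frac13$ and $Z_v<-\frac13$ separately, we find
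\[
|A_v-2Z_v+Z_v^2|+(A_v-2Z_v)^2+\one\{N_v>0\}\le CU_v .
\]
Integrating gives the three claims.
\end{proof}

\section{Verifying conditions of the main theorems}

\subsection{Assumption (B3) under Le Cam's conditions}

\begin{Lemma}\label{lem:tails}
If \textbf{(LC)} holds and $\int w_k\pi<\infty$, then \textbf{(B3)} holds with $\bar\alpha=1$.
\end{Lemma}

\begin{proof}
We use two classical consequences of \textbf{(LC)}. First, for fixed $h$, $\Lambda_n(h/\sqrt n)=O_P(1)$ and $P^n_{\theta^*+h/\sqrt n}$ is contiguous to $P^n$ \cite[Theorem 7.2 and Example 6.5]{vdV}. Second, for each $\delta>0$ there are tests $\phi_n$ and $c_2>0$ with $P^n\phi_n\to0$ and, for large $n$, $P^n_{\theta^*+v}(1-\phi_n)\le e^{-c_2n}$ whenever $\|v\|\ge\delta/2$ \cite[Lemma 10.3]{vdV}. The truncated score below is taken from the proof of that lemma.

\emph{Condition (i).} Let $\tilde s=s\one\{\|s\|\le a\}$, with $a$ so large that $P\tilde ss^\top$ is nonsingular. Since $\tilde s$ is bounded, differentiability in quadratic mean gives $P_{\theta^*+v}\tilde s-P\tilde s=(P\tilde ss^\top)v+o(\|v\|)$. Choose $c_1,\delta>0$ so that this vector has norm at least $c_1\|v\|$ on $B(2\delta)$, and so that $\pi$ is bounded on $\theta^*+B(2\delta)\subset\Theta$. Fix $0<c<c_1^2/(4a^2)$, and let
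\[
E_M=\big\{\sqrt n\|(\Pn-P)\tilde s\|\le M,\ \sqrt n\|d_n\|\le M\big\}.
\]
Its probability is arbitrarily close to one for large $M$.

Put $h=\sqrt n(u+d_n)$. On $E_M$ we have $F_n(u)\le F_n'(h):=\exp\{2cM^2+2c\|h\|^2+\Lambda_n(h/\sqrt n)\}$. For large $n$, Fubini's theorem and a change of measure give
\[
\E\Big[\one_{E_M}n^{p/2}\!\int_{B(\delta)}\!F_n\one\{F_n>L_n\}\Big]
\le e^{2cM^2}\!\int_{B(2\delta\sqrt n)}\!e^{2c\|h\|^2}P^n_{\theta^*+h/\sqrt n}\big(E_M,\,F_n'(h)>L_n\big)\,dh .
\]
By contiguity, the integrand tends to zero for each $h$. Hoeffding's inequality, applied to the projection of $\tilde s$ on the direction of its change in mean, gives
\[
P^n_{\theta^*+h/\sqrt n}(E_M)\le\exp\big\{-(c_1\|h\|-M)_+^2/(2a^2)\big\}.
\]
By the choice of $c$, dominated convergence applies. This proves (i).

\emph{Condition (ii).} Let $\mu=\int w_k(v)\pi(\theta^*+v)\,dv$ and
\[
G_n(t)=\int_{\|v\|\ge\delta/2}w_k(v)e^{t\Lambda_n(v)/n}\pi(\theta^*+v)\,dv .
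\]
Then $\E[(1-\phi_n)G_n(n)]\le\mu e^{-c_2n}$. Hence $G_n(n)\le\mu e^{-c_2n/2}$ with probability tending to one. On that event, H\"older's inequality gives, for all $t\le n$,
\[
G_n(t)\le\mu^{1-t/n}G_n(n)^{t/n}\le\mu e^{-c_2t/2}.
\]
Since $-nW_n(u)\le\Lambda_n(u+d_n)$ and $d_n\to0$, this implies (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:suff}}\label{app:suff}

Part (a) follows from Taylor's theorem at $\hat\theta$, where the gradient vanishes with probability tending to one.

In the other parts $\hat\ell\ge\ell_n(\theta^*)$, so $W_n(u)\ge-\Lambda_n(v)/n$ for $v=\hat\theta+u-\theta^*$. If the likelihood is separated and $\int w_k\pi<\infty$, the integral in \textbf{(B3)}(ii) is therefore at most $Ce^{-c_{\delta/2}t}$ for all $t$, with probability tending to one. This holds for any $\delta>0$. It proves the first claim of (b), and also \textbf{(B3)}(ii) in (c).

For the second claim of (b), take $\delta=2r$. When $\|\hat\theta-\theta^*\|<r$, the integral is at most
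\[
Ce^{-(t-t_0)\gamma(r)}\int_{\|v\|\ge r}w_k(v)e^{-t_0\gamma(\|v\|)}\,dv\qquad(t\ge t_0).
\]
The last integral is finite once $t_0c_0>p+k$.

In (c), dominated convergence gives $Pr_v^2=o(\|v\|^2)$, and the expansion of $K$ then forces $Ps=0$. So \textbf{(B0)} holds and
\begin{equation}\label{eq:Rlip}
R_n(v)=K(v)-Q(v)-(\Pn-P)r_v .
\end{equation}
Summing \eqref{eq:variance} over $j\in J_n$ and applying Lemma \ref{lem:iid} gives \textbf{(B2)}.

For \textbf{(B3)}(i) we use a peeling argument, as in \cite[Lemma 4.1]{KP}. Choose $c$ and a small $\delta$ with $K(v)\ge3c\|v\|^2$ on $B(2\delta)$. The Lipschitz condition gives
\[
\E\sup_{\|v\|\le\rho}\sqrt n\,|(\Pn-P)m_v|\le C\rho\qquad(\rho\le2\delta);
\]
see the proof of \cite[Corollary 5.53]{vdV}. Consequently
\[
Y_n=\sum_{j\ge0}2^{-3j/2}\sup_{\|v\|\le\min\{\rho_j,2\delta\}}n|(\Pn-P)m_v|=O_P(1).
\]
For $v\in B(2\delta)$ and $x=\sqrt n\|v\|$, we get $\Lambda_n(v)+2cx^2\le Y_n(1+2x)^{3/2}-cx^2$. The supremum of the right side over $x\ge0$ is $O_P(1)$. Since $\log F_n(u)\le\bar\alpha\{\Lambda_n(v)+2cx^2+2cn\|d_n\|^2\}$, we conclude that $\sup_{B(\delta)}F_n=O_P(1)$. This implies \textbf{(B3)}(i). \qed

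\subsection{Proof of Proposition \ref{prop:suff2}}\label{app:suff2}

Part (a) is again Taylor's theorem. For (b), put $v=u+d_n$. By \eqref{eq:shift} and \eqref{eq:Rlip},
\[
W_n(u)-\tilde W_n(u)=o(\|v\|^3)+\tfrac16\langle S,u^{\otimes3}-v^{\otimes3}\rangle-(\Pn-P)r_v .
\]
Uniformly over $\sigma_n\le\rho\le\delta_n$, the first term contributes $o_P(\rho)$ to $\omega(\cdot,\rho)$. The second contributes $O_P(n^{-1/2})=o_P(\sigma_n/\rho)$. For the third, \eqref{eq:variance} gives
\[
\E\sum_{j\in J_n}2^j\,\omega((\Pn-P)r,\rho_j)\le C\sum_{j\in J_n}\rho_j^{\nu/2}\to0 .
\]
Since $2^{-j}=1/(\sqrt n\rho_j)$, the comparison of radii in the proof of Lemma \ref{lem:iid} shows that this term also contributes $o_P(\sigma_n/\rho)$. \qed

\section{Complementary examples and converses}\label{app:examples}

\subsection{Proof of Proposition \ref{prop:bcv}}\label{app:bcv}

Parametrize the power by $w=1/(1+n\alpha)\in[0,1]$. For positive definite $\Sigma$, put $A=w\{(1-w)\Sigma+wI\}^{-1}$ and
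\[
H(x,y;w,\Sigma,\beta)=\log(1+x^\top Ax)+\frac{\{y-x^\top(I-A)\beta\}^2}{1+x^\top Ax}.
\]
Let $\hat\Sigma=n^{-1}\sum_jx_jx_j^\top$ and $\hat\Sigma_{-i}=\hat\Sigma-x_ix_i^\top/n$. Let $\hat\beta$ and $\hat\beta_{-i}$ be the least squares estimators with and without observation $i$. The leave-one-out posterior is $\mathcal N((I-A)\hat\beta_{-i},A)$, with $A$ evaluated at $\hat\Sigma_{-i}$. So the selected value $\hat w$ minimizes
\[
\Psi_n(w)=\frac1n\sum_iH(x_i,y_i;w,\hat\Sigma_{-i},\hat\beta_{-i}).
\]

By the Sherman--Morrison formula, $(\hat\Sigma_{-i},\hat\beta_{-i})$ differs from $(\hat\Sigma,\hat\beta)$ by $O_P(\log n/n)$, uniformly in $i$. For $w\in[0,1]$ and $(\Sigma,\beta)$ near $(I,\beta^*)$, the function $H$ and its derivatives up to order three in $(w,\Sigma,\beta)$ are bounded by a polynomial in $(x,y)$. The uniform law of large numbers thus shows that $\Psi_n$ converges in $C^2[0,1]$ to
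\[
\Psi(w)=\E\Big[\log(1+w\|x\|^2)+\frac{\tau^2+w^2(x^\top\beta^*)^2}{1+w\|x\|^2}\Big].
\]
We have $\Psi'(0)=p(1-\tau^2)$. If $\tau^2>1$, then $0$ is not a minimizer of $\Psi$. So $\hat w$ stays away from zero with probability tending to one, and $n\hat\alpha_n=O_P(1)$.

Let $\tau^2=1$. Since $\log a+1/a>1$ for $a>1$, the only minimizer of $\Psi$ is $0$, and $\hat w\to0$. Also $\Psi''(0)=p(p+2)+2\|\beta^*\|^2$. The first-order conditions give, with probability tending to one,
\[
\hat w=\frac{(-\Psi_n'(0))^+}{\Psi''(0)+o_P(1)}.
\]
With $\hat e_i=y_i-x_i^\top\hat\beta$,
\[
\Psi_n'(0)=\frac1n\sum_i\big\{x_i^\top\hat\Sigma^{-1}x_i(1-\hat e_i^2)+2\hat e_ix_i^\top\hat\Sigma^{-1}\hat\beta\big\}+o_P(n^{-1/2}).
\]
The second summand sums to zero by the normal equations. The gradient of the first with respect to $(\Sigma,\beta)$ has mean zero at $(I,\beta^*)$. Hence
\[
-\sqrt n\,\Psi_n'(0)=n^{-1/2}\sum_i\|x_i\|^2(\epsilon_i^2-1)+o_P(1)\overset d\to\sqrt{2p(p+2)}\,Z .
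\]
These summands are uncorrelated with $x_i\epsilon_i$, so $Z$ is independent of the limit $G$ of $\sqrt n(\hat\beta-\beta^*)$. We conclude that $\Pr(\hat w=0)\to1/2$ and $\sqrt n\hat w\overset d\to\kappa Z^+$. It remains to note that $1/(\sqrt n\hat\alpha_n)=\sqrt n\hat w/(1-\hat w)$ and $\hat\beta^{\mathrm B}=\hat\beta-\hat w(\beta^*+o_P(1))$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

Let $\mu:\R\to\R$ be smooth and not the identity, with $\frac12\le\mu'\le2$ and $\mu(x)=x$ outside $(1,2)$. Put $\mu_j(\theta)=2^{-j}\mu(2^j\theta)$. For large $n$, observe an ancillary $J$, uniform on the integers in $[\frac18\log_2n,\frac14\log_2n]$. Given $J$, observe i.i.d.\ $Y_1,\dots,Y_n\sim\mathcal N(\mu_J(\theta),1)$. Take $\theta^*=0$ and the $\mathcal N(0,1)$ prior.

The MLE is $\hat\theta=\mu_J^{-1}(\bar Y)$, which equals $\bar Y$ with probability tending to one. Moreover,
\[
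W_n(u)=\tfrac12\{\mu_J(\hat\theta+u)-\mu_J(\hat\theta)\}^2\in[u^2/8,\,2u^2].
\]
These facts give (A0), (A1), the moment bound (A3), and Conditions 1 and 2 of \cite{RAR}.

For (A2), let $t=n\alpha_n$ be deterministic. Then $|\log(4^J/t)|\to\infty$. The quantity $\sqrt t\,\mu_J(h/\sqrt t)-h$ vanishes for $|h|\le2^{-J}\sqrt t$, and its absolute value never exceeds $2^{-J}\sqrt t$. So it tends to zero locally uniformly in $h$, which gives (A2).

Now take $\hat\alpha_n=4^J/n$. Since $2^J\hat\theta\to0$, we have $4^JW_n(2^{-J}h)\to\mu(h)^2/2$. By dominated convergence, the rescaled posterior tends to the density proportional to $e^{-\mu(h)^2/2}$, which is not Gaussian. \qed

\subsection{Proof of Proposition \ref{prop:necessity}}

Write $K_n(v)=\{\hat\ell-\ell_n(\theta^*+v)\}/n$ and $Z_n(t)=\int e^{-tK_n(v)}\pi(\theta^*+v)\,dv$. Suppose that $D_{n,0}(\hat\alpha_n)\to0$ but that $\hat t=n\hat\alpha_n$ does not tend to infinity. Then, for some $T\ge t_0$, $\Pr(\hat t\le T)$ stays away from zero along a subsequence.

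Assumption \textbf{(B3)} gives $Z_n(T)=O_P(1)$; on $B(\delta)$, for finite $\bar\alpha$, use $e^{-TW_n}\le\max\{1,F_n\}$. The prior is proper, so $Z_n(t)\le1+Z_n(T)$ for $t\le T$. By Fubini's theorem, $\int|\arctan K_n-\arctan K|\varphi\to0$. Along a further subsequence we can therefore pick one outcome for each $n$ such that, deterministically,
\[
\hat t\to t\in[0,T],\quad Z_n(\hat t)\to Z<\infty,\quad\hat\theta\to\theta^*,\quad K_n\to K\ \text{a.e.},\quad D_{n,0}(\hat\alpha_n)\to0 .
\]

Take a bounded set of positive prior mass on which $K$ is finite. By Fatou's lemma, $Z>0$ and the posterior mass of this set stays away from zero. Its mass under the approximating Gaussian must then do the same, which forces $t>0$. The posterior densities of $v$ now converge almost everywhere to $e^{-tK(v)}\pi(\theta^*+v)/Z$, and in $L^1$ to the $\mathcal N(0,(tV)^{-1})$ density. Hence \eqref{eq:exceptional} holds, a contradiction. \qed

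\end{document}
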